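\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Cl}{\mathrm C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{Exponential-Time Completeness of an\\ Analytic Hamilton--Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Well-posed differential equations with polynomial-time computable data are known
to have solutions that are hard for counting classes or for $\PSPACE$. These
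results rule out fast algorithms only under unproved hypotheses, and the hardness
disappears for analytic data. We show that the Hamilton--Jacobi equation
$h_t=|\nabla_xh|^2-|\nabla_yh|^2$ differs in both respects. In six space
dimensions, its viscosity solution can be $\EXP$-complete for a polynomial-time
computable initial value of class $\Cl^\infty$. In some fixed dimension, it can be
$\EXP$-complete even when the initial value is a trigonometric polynomial with
rational coefficients. Thus one analytic, stable, finitely specified initial value
problem has a solution that, unconditionally, is not computable in polynomial time.
\end{abstract}

\section{Introduction}

Let $g\colon\R^m\times\R^m\to\R$ be Lipschitz continuous and $2\pi$-periodic in
each variable. We study the Hamilton--Jacobi equation
\begin{align}\label{eq:main}
 h(0,x,y)&=g(x,y), & h_t&=|\nabla_xh|^2-|\nabla_yh|^2,\quad t\in[0,1].
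\end{align}
It has exactly one viscosity solution $h$ (Section~\ref{sec:visc}). This is the
value of a game in which two players move the points $x$ and $y$ at quadratic cost
and the final payoff is $g$. The problem is stable: changing $g$ by at most $\eps$
changes $h$ by at most $\eps$. If $g$ is easy to compute, how long does it take to
find $n$ digits of $h$? We ask this in the sense of Computable Analysis
\cite{Ko91} (Section~\ref{sec:complexity}).

Table~\ref{tab} collects answers for other equations. For the ordinary differential
equation $h'=g(t,h)$, Kawamura \cite{Kaw10} proved $\PSPACE$-hardness with a
Lipschitz $g$. Kawamura, Ota, R\"osnick and Ziegler \cite{KORZ} then asked whether
smoothness lowers the complexity. They showed that hardness survives any fixed
finite order of differentiability, in contrast with the analytic case, which is
solvable in polynomial time. Later work on partial differential equations found a
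similar pattern \cite{SSTZ,KPSZ,BMT}. Two features are common to these results.
The solutions are computable in polynomial space, so no superpolynomial lower bound
can be proved for them without separating $\mathsf P$ from $\PSPACE$. And
analyticity makes the problem easy.

\begin{table}[t]
\centering\small
\renewcommand\arraystretch{1.25}
\caption{Complexity of solutions for polynomial-time computable data}\label{tab}
\smallskip
\begin{tabular}{llll}
Equation & Assumptions & Upper bounds & Lower bounds\\\hline
$h'=g(t,h)$ & $\Cl^1$ & polynomial space \cite{Ko83} & $\PSPACE$ \cite{Kaw10,KORZ}\\
 & $\Cl^k$, $k$ fixed & polynomial space & counting hierarchy \cite{KORZ}\\
 & analytic & polynomial time \cite{Mul} & ---\\
linear evolution & as in \cite{KPSZ} & polynomial space \cite{KPSZ} & $\PSPACE$ \cite{KPSZ}\\
 & analytic & polynomial time \cite{SSTZ} & ---\\
cubic Klein--Gordon & $\Cl^\infty$ & $\mathsf{FP}^{\#\mathsf P}$ \cite{BMT} & $\#\mathsf P$ \cite{BMT}\\
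 & Gevrey & polynomial time \cite{BMT} & ---\\
\eqref{eq:main} & $\Cl^\infty$, $m=3$ & time $2^{O(n)}$ & $\EXP$ (Theorem~\ref{thm:smooth})\\
 & trig.\ polynomial & time $2^{O(n)}$ & $\EXP$ (Theorem~\ref{thm:trig})
\end{tabular}
\end{table}

Equation \eqref{eq:main} has neither feature. Finite differences compute $h$ in
exponential time, and the solution can be hard for this class:

\begin{theorem}\label{thm:smooth}
For $m=3$ there is a periodic, polynomial-time computable $g$ of class
$\Cl^\infty$ for which the solution $h$ of \eqref{eq:main} is $\EXP$-hard.
\end{theorem}

The function $g$ in this theorem is assembled, as in \cite{Kaw10,KORZ}, from
infinitely many pieces, one for each input string. An analytic function cannot be
built in that way. Our main result is that the hardness persists even for data
described by finitely many rational numbers:

\begin{theorem}\label{thm:trig}
There are an integer $m$ and a trigonometric polynomial $g$ with rational
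coefficients such that, for the solution $h$ of \eqref{eq:main}, the function
$h(1,\cdot)$ is $\EXP$-hard.
\end{theorem}

\begin{corollary}\label{cor}
This function $h(1,\cdot)$ is computable to precision $2^{-n}$ in time $2^{O(n)}$,
but for some $\delta>0$ it is not computable in time $2^{n^\delta}$.
\end{corollary}

The corollary needs no complexity hypothesis. If the minus sign in
\eqref{eq:main} is changed to a plus sign, the same $g$ gives a polynomial-time
computable solution, and so does \eqref{eq:main} itself for small $t$
(Section~\ref{sec:other}). We do not address the gap between the counting hierarchy
and $\PSPACE$ in the second row of the table.

Unconditional lower bounds for fixed differential equations are known when
stability is weakened or lost. Examples are ordinary differential equations without
the Lipschitz condition \cite{Ko83,Kaw10}, and the wave equation in a norm in which
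its solution operator is unbounded \cite{PR}. We know of no published bound of this
kind for a stable evolution problem with analytic data on a compact domain. The
closest result on games is that of Reif and Tate \cite{RT}, who simulated
alternating machines to prove exponential-time hardness of pursuit among polyhedral
obstacles. There the obstacles are the input. We also start from alternation, but
\eqref{eq:main} has no obstacles and constant coefficients, and the input enters
only through the point at which $h$ is evaluated.

\paragraph{Notation}
We write $\Lip f$ for the Lipschitz constant of $f$ and put
$\|f\|=\sup|f|+\Lip f$. The map $\pi_R$ replaces each coordinate by the nearest
point of $[-R,R]$. Gradients are taken in the space variables. Products, quotients
and sines of vectors are taken coordinatewise. For Lipschitz $f$, we write
$S^\tau f$ for the solution at time $\tau\ge0$ of
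$u_t=|\nabla_xu|^2-|\nabla_yu|^2$ with initial value $f$. A language $L$ is also
regarded as a $\{0,1\}$-valued function. A \emph{spline} is a continuous piecewise
polynomial on $\R$ with finitely many pieces, rational breakpoints and rational
coefficients.

\section{Viscosity Solutions}\label{sec:visc}

We need equations of the slightly more general form
\begin{equation}\label{eq:general}
 u_t=H(t,\nabla u)+V(t,z),\qquad u(0,z)=f(z),\qquad z\in\R^d,
\end{equation}
on a bounded time interval. Here $H(t,\cdot)$ is a quadratic form whose coefficients
are Lipschitz in $t$, the \emph{potential} $V$ is bounded and Lipschitz, and $f$ is
Lipschitz. A $\Cl^1$ function $\psi$ \emph{touches} $u$ from above at a point if
$u-\psi$ has the local maximum $0$ there. A continuous $u$ is a \emph{subsolution}
if $\psi_t\le H(t,\nabla\psi)+V$ at all such points. Supersolutions are defined
dually, and a solution is both. By \emph{the} solution we mean the Lipschitz one.
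The following facts are standard \cite{CL83,BCD,ES}.

\begin{enumerate}
\item[(V1)] The solution exists and is unique, and
$\Lip u(t,\cdot)\le\Lip f+\int_0^t\Lip V(t',\cdot)\,dt'$. A Lipschitz subsolution
that starts below a Lipschitz supersolution stays below it. Hence, if $f$ is changed
by at most $\eps$, and the right-hand side by at most $e(t)$ on the gradients that
occur, then $u$ changes by at most $\eps+\int e$.
\item[(V2)] Let two solutions with the same $H$ have their gradients in a ball on
which $|\nabla_pH|\le c$. If their initial values and potentials agree within
distance $ct$ of $z$, then they agree at $(t,z)$.
\item[(V3)] Being a sub- or supersolution is a local property, preserved by locally
uniform limits. Maxima of subsolutions are subsolutions, and minima of
supersolutions are supersolutions. Changes of variables of class $\Cl^1$, and
addition of $\Cl^1$ functions, transform the equation as they do for classical
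solutions. Variables whose derivatives do not occur in $H$ act as parameters. A sum
of solutions in disjoint sets of space variables solves the sum of the equations.
\item[(V4)] If $H=c(t)|p|^2$ with $c>0$ and $V=0$, then
$u(t,z)=\max_{z'}\bigl(f(z')-|z-z'|^2/(4\tau)\bigr)$, where $\tau=\int_0^tc$. The
dual formula holds for $c<0$. This is the Hopf--Lax formula.
\item[(V5)] Let $H=\sum_ic_i(t)p_i^2$ with each $c_i$ nowhere zero, and $V=0$. Player
Max controls the coordinates with $c_i>0$ and player Min the others. They trace a
path $z\colon[0,1]\to\R^d$ backwards from $z(1)=0$, with payoff
\begin{equation}\label{eq:payoff}
 f(z(0))-\sum_i\int_0^1\frac{z_i'(t)^2}{4c_i(t)}\,dt .
\end{equation}
A strategy determines a player's path on $[t,1]$ from the opponent's path on
$[t,1]$, for every $t$. Say that Max \emph{secures} $\mu$ if for every $R$ there are
$R'$ and a strategy that answers each $R$-Lipschitz path by an $R'$-Lipschitz path
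with payoff at least $\mu$. If $f$ is bounded and Lipschitz, Max secures every
$\mu<u(1,0)$ and no $\mu>u(1,0)$. The dual statement holds for Min.
\end{enumerate}
Fact (V5) is \cite[Theorem~4.1]{ES} applied to the game with speed limits. Once both
limits are large, the upper and lower Hamiltonians of that game equal $H$ on all
gradients that occur.

We use three symmetries. The second is the classical lens transform.

\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item[(a)] For $\kappa,\ell>0$ we have
$S^\tau\bigl(\kappa f(\cdot/\ell)\bigr)(z)=\kappa\,(S^{\kappa\tau/\ell^2}f)(z/\ell)$.
\item[(b)] Let $\sigma_i=\pm1$ and let $a_i(t)>0$ be of class $\Cl^2$. If $v$ solves
$v_t=\sum_i\sigma_ia_i^{-2}v_{z_i}^2+P$, then
\[
 u=v(t,z/a)-\sum_i\frac{\sigma_ia_i'}{4a_i}z_i^2
 \quad\text{solves}\quad
 u_t=\sum_i\sigma_iu_{z_i}^2+P(t,z/a)-\sum_i\frac{\sigma_ia_i''}{4a_i}z_i^2 .
\]
\item[(c)] Let $f(z,\theta)$ be Lipschitz, and let $u^\theta$ solve
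\eqref{eq:general} with initial value $f(\cdot,\theta)$. Then $u^{x\pm y}(t,z)$
solves the equation with Hamiltonian $H+|p_x|^2-|p_y|^2$. In particular, every
Lipschitz function of one of the quantities $x_i\pm y_i$ is fixed by $S^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by substitution. In (c), the function is Lipschitz in all
variables by (V1). A function that touches it has $\nabla_x\psi=\pm\nabla_y\psi$ at
the point of contact, so the new terms cancel.
\end{proof}

The minimum of two subsolutions need not be a subsolution. We use the following
criterion.

\begin{lemma}\label{lem:min}
Let $H$ be independent of $t$. Let $\varphi$ and $A$ be subsolutions in an open set,
with $A$ of class $\Cl^1$. If $H(\nabla A-\nabla\psi)\le0$ wherever a function
$\psi$ touches $\varphi$, then $\min(\varphi,A)$ is a subsolution. Dually, if both
are supersolutions and $H(\nabla A-\nabla\psi)\ge0$, then $\max(\varphi,A)$ is a
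supersolution.
\end{lemma}

\begin{proof}
Approximate $\min(\cdot,0)$ locally uniformly by $\Cl^1$ bijections $\mu$ of $\R$
with $0<\mu'<1$. It suffices to treat $A+\mu(\varphi-A)$. If $\chi$ touches this
function from above, then $\psi=A+\mu^{-1}(\chi-A)$ touches $\varphi$ from above. The
derivative of $\chi$ is $1-\theta$ times that of $A$ plus $\theta$ times that of
$\psi$, for some $\theta\in(0,1)$. Write
$\mathcal R[\chi]=\chi_t-H(\nabla\chi)-V$. Since $H$ is quadratic,
\[
 \mathcal R[\chi]=(1-\theta)\mathcal R[A]+\theta\mathcal R[\psi]
 +\theta(1-\theta)H(\nabla A-\nabla\psi)\le0 .\qedhere
\]
\end{proof}

\section{Computational Complexity of Real Functions}\label{sec:complexity}

We follow \cite{Ko91,KORZ}. A \emph{name} of a point of $\R^d$ is an oracle that
answers $0^n$ with a dyadic approximation of precision $2^{-n}$. A function on a
compact box is computable in time $T(n)$ if an oracle machine, given $0^n$ and any
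name of $z$, finds its value at $z$ to precision $2^{-n}$ in $O(T(n))$ steps.
Periodic functions are considered on $[-4,4]^d$. A Lipschitz function is
polynomial-time computable as soon as it can be approximated at rational points in
polynomial time.

\begin{definition}
A language $L$ \emph{reduces} to a real function $f$ if there are points $z_w$, with
names computable from $(w,0^n)$ in polynomial time, and a polynomial-time machine
that computes $L(w)$ from $w$ and any name of $f(z_w)$. The function is
\emph{$\EXP$-hard} if every language in $\EXP$ reduces to it. It is
\emph{$\EXP$-complete} if it is also computable in exponential time.
\end{definition}

If $g$ is Lipschitz and polynomial-time computable, the solution of \eqref{eq:main}
is computable in time $2^{O(n)}$. Indeed, modify the Hamiltonian outside
$|p|\le\Lip g$ to make it Lipschitz, and run the Lax--Friedrichs scheme with mesh
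$2^{-2n-O(1)}$. Its error is of the order of the square root of the mesh \cite{CL84}.
Rounding errors merely add up, because the scheme is nonexpansive in the maximum
norm.

Corollary~\ref{cor} now follows from Theorem~\ref{thm:trig}. By the time hierarchy
theorem, some $L\in\EXP$ is not decidable in time $O(2^{|w|})$. Its reduction to
$h(1,\cdot)$ asks for $O(|w|^c)$ digits for some $c$. An algorithm with running time
$2^{n^\delta}$, where $\delta<1/c$, would decide $L$ in time $2^{o(|w|)}$.

Our constructions involve families indexed by strings $w$. A quantity is
\emph{moderate} if it is bounded by $2^{\mathrm{poly}(|w|)}$. A \emph{parameter} is
a rational number computable from $w$ in polynomial time. Whenever we choose a
parameter ``large'' or ``small'', a moderate bound on it or on its inverse will
suffice.

\begin{definition}
A family $(f_w)_w$ of functions of a fixed number of variables is \emph{feasible} if
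$\|f_w\|$ is moderate and its values at rational points are rational and computable
in polynomial time. A \emph{term} is an expression built from variables and rational
constants by $+$, $\times$ and $|\cdot|$. A family is \emph{explicit} if it arises
from a single term by substituting parameters for some of the variables.
\end{definition}

Maxima, minima, splines and $\pi_R$ are given by terms. On a cube of moderate size,
an explicit family has moderate values and a moderate Lipschitz constant.

\section{Proof of the Main Theorems}

Fix an $\EXP$-complete language $L$. In Section~\ref{sec:alt} we decide $L$ by an
equation in two space variables with a potential. In the constructions of
\cite{Kaw10,KORZ}, a digit of the solution influences only less significant digits,
which keeps chains of dependence short. Here values are passed on by maxima and
minima without being scaled down, so the chains can be exponentially long.

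Section~\ref{sec:remove} contains the main new step: any potential can be generated
by the initial value alone, using four more dimensions. This gives
Theorem~\ref{thm:smooth} (Section~\ref{sec:smooth}). In Section~\ref{sec:terms} we
let the equation compute its own initial value, in a fixed number of stages that
start from a polynomial of fixed degree. Section~\ref{sec:trig} merges these stages
into one solution and proves Theorem~\ref{thm:trig}.

\subsection{Simulating alternation with a potential}\label{sec:alt}

\begin{lemma}\label{lem:alt}
There are feasible families $(f_w)_w$ on $\R^2$ and $(V_w)_w$ on $[0,1]\times\R^2$
such that the solution of $u_t=u_x^2-u_y^2+V_w$, $u(0,\cdot)=f_w$, satisfies
$|u(1,0,0)-L(w)|\le1/20$.
\end{lemma}

\begin{proof}
By \cite{CKS}, $L$ is decided by an alternating polynomial-space machine. We may
assume that it halts on all branches and alternates strictly, starting with a
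universal step. Code its configurations on input $w$ by $0,\dots,N-1$, where $N$ is
moderate and $0$ is the initial configuration. Make each halting or invalid code its
own only successor. Let $e(i,j)$ be $0$ if $j$ is a successor of $i$ and $1$
otherwise. Let $G_0(i)$ be $1$ if $i$ is accepting and $0$ otherwise. Extend $e$ and
$G_0$ with period $N$, and to real arguments by linear interpolation in each
variable. Put
\[
 G_k(z)=\begin{cases}
 \max_{j\in\Z}\bigl(G_{k-1}(j)-e(z,j)\bigr)&\text{for odd }k,\\
 \min_{j\in\Z}\bigl(G_{k-1}(j)+e(z,j)\bigr)&\text{for even }k.
 \end{cases}
\]
Then $G_{2N}(0)=L(w)$, and each $G_k$ is $1$-Lipschitz with period $N$. Let
$P_k(x,y)$ be $-e(y,x)-2\dist(x,\Z)$ for odd $k$ and $e(x,y)+2\dist(y,\Z)$ for even
$k$. The distance terms let us optimize over the reals instead of the integers:
\begin{equation}\label{eq:rec}
\begin{aligned}
 G_k(y)&=\max_{x\in\R}\bigl(G_{k-1}(x)+P_k(x,y)\bigr)&&\text{for odd }k,\\
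 G_k(x)&=\min_{y\in\R}\bigl(G_{k-1}(y)+P_k(x,y)\bigr)&&\text{for even }k.
\end{aligned}
\end{equation}

Divide $[0,1]$ into $4N$ equal slots, and let $\theta\in[0,1]$ be the relative
position of $t$ in its slot. Fix a $\Cl^3$ spline $\beta\colon\R\to[0,1]$ that
vanishes outside $[0,1]$ and equals $1$ on $[1/3,2/3]$. In slot $2k-1$ let
$P(t,\cdot)=4N\beta(\theta)P_k/\!\int\beta$, and in the even slots let $P=0$. For a
large parameter $\Gamma$, let $a_1(t)=\Gamma-(\Gamma-1/\Gamma)\beta(\theta)$ in the
slots $2k$ with $k$ odd, and $a_1=\Gamma$ elsewhere. Define $a_2$ likewise with $k$
even. Let $v$ solve
\[
 v_t=a_1^{-2}v_x^2-a_2^{-2}v_y^2+P,\qquad v(0,x,y)=G_0(x).
\]
By (V1), $|\nabla v|=O(N)$. So deleting each quadratic term in the slots where its
coefficient is constantly $\pm\Gamma^{-2}$ changes $v$ by $O(N^2/\Gamma^2)$. After
this deletion, slot $2k-1$ adds $P_k$. Slot $2k$ applies (V4) in one variable with
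$\tau\ge\Gamma^2/(12N)$, which by periodicity performs the optimization in
\eqref{eq:rec} with error at most $N^2/(4\tau)$. The errors add up to
$O(N^4/\Gamma^2)$. Thus $|v(1,0,0)-L(w)|\le1/20$ for large $\Gamma$.

Now multiply the initial value and $P$ by a $1$-Lipschitz piecewise linear cutoff that
equals $1$ on $[-R,R]^2$ and $0$ outside $[-R-1,R+1]^2$. We still have
$|\nabla v|=O(N)$, uniformly in $R$. Let $R$ be a large multiple of $\Gamma^2N$. By
(V2), $v(1,0,0)$ is unchanged, and $v$ now vanishes outside $[-3R,3R]^2$. Let $b$ be a
compactly supported $\Cl^2$ spline with $b(x)=x^2$ for $|x|\le4\Gamma R$, obtained by
rescaling a fixed one. Put
\[
 W=-\frac{a_1'}{4a_1}b(x)+\frac{a_2'}{4a_2}b(y),\qquad
 V_w=W_t-W_x^2+W_y^2+P(t,x/a_1,y/a_2).
\]
Then $u=W+v(t,x/a_1,y/a_2)$ solves the required equation. For $|x|,|y|<4\Gamma R$
this is Lemma~\ref{lem:sym}(b). Outside $[-3\Gamma R,3\Gamma R]^2$, the function
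$u=W$ is a classical solution. Finally $u(1,0,0)=v(1,0,0)$, and the families $V_w$
and $f_w=u(0,\cdot)$ are feasible.
\end{proof}

\subsection{Simulating a potential by the initial value}\label{sec:remove}

We add two variables $\xi,\eta$ and the term $U_\xi U_\eta$, which equals
$U_x^2-U_y^2$ for $x=\xi+\eta$, $y=\xi-\eta$. The initial value will launch four
steep, fast waves that enclose a small box in the $(\xi,\eta)$-plane. Max loses if
the state leaves the box in the $\xi$-direction, and Min loses if it leaves in the
$\eta$-direction. Different parts of the waves arrive at different times, so the
initial value can prescribe the motion $\xi=s(t,z)$, $\eta=q(t)$ of the box. As in
mechanics, the acceleration $q''$ acts inside the box like the linear potential
$q''\xi$, and there this is close to $q''s(t,z)$. Maxima and minima of plane waves
are familiar from the Riemann problem \cite{BO}. Here we need to control the solution
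in the gap that they leave.

Fix a quadratic form $H_0$ on $\R^d$ and a compactly supported $q\in\Cl^3(\R)$ with
$q(1)=q'(1)=0$. Let $\Lambda\ge2$ and $0<\eps\le1$. For constants $k$ and $k'$ put
\[
 r=\eps/\Lambda^k,\qquad \lambda=\Lambda^k/r,\qquad
 \rho=\eps/(\lambda\Lambda^{2k}),\qquad K=(\Lambda/\eps)^{k'} .
\]
Given $s\colon\R\times\R^d\to\R$, write $X=\xi-s(t,z)$ and $Y=\eta-q(t)$. For
$\sigma=\pm1$ define
\begin{align*}
 A_\sigma&=K\bigl(r+\sigma(\xi-s(t+\sigma\eta/K,z))\bigr), &
 A&=\min_\sigma A_\sigma, &
 \Psi^-&=\max_\sigma\min(A_\sigma,B_\sigma),\\
 B_\sigma&=K\bigl(\sigma(\eta-q(t+\sigma\xi/K))-\rho\bigr), &
 B&=\max_\sigma B_\sigma, &
 \Psi^+&=\min_\sigma\max(A_\sigma,B_{-\sigma}).
\end{align*}
Given also $f\colon\R^d\to\R$, let
\begin{equation}\label{eq:F}
 F=\max\bigl(\Psi^-,\ \min(f-q'\xi-\lambda XY,\ A)\bigr)\Big|_{t=0}.
\end{equation}

\begin{lemma}\label{lem:box}
There are $k$ and $k'$, depending only on $H_0$ and $q$, with the following property.
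Let $f(z)$, $s(t,z)$ and $V(t,z,\xi,\eta)$ have norms at most $\Lambda$. Assume that
$s$ is of class $\Cl^1$ with $H_0(\nabla s)=0$, or is a uniform limit of such
functions of norm at most $\Lambda$. Then $\Lip F$ is polynomially bounded in
$\Lambda/\eps$, and the solutions of
\begin{align*}
 u_t&=H_0(\nabla u)+V(t,z,s,q)+q''s, & u(0,\cdot)&=f,\\
 U_t&=H_0(\nabla_zU)+U_\xi U_\eta+V, & U(0,\cdot)&=F
\end{align*}
satisfy $|U(1,z,s(1,z),0)-u(1,z)|\le\eps$ for all $z$.
\end{lemma}

\begin{proof}
By (V1) and (V2) the statement passes to uniform limits in $s$, so let $s$ be of class
$\Cl^1$. Write $H=H_0(p_z)+p_\xi p_\eta$ and
$\langle p,p'\rangle=H_0(p+p')-H_0(p)-H_0(p')$. By (V1), $\|u\|$ is polynomially
bounded in $\Lambda$. So is a bound $C$ on $|s_t|+|\langle\nabla s,p\rangle|$ for
$|p|\le\Lip u+2\Lambda$. We choose $k$ large first and $k'$ large afterwards. In this
proof, $O(1)$ denotes a bound that is polynomial in $\Lambda/\eps$ and independent of
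$k'$.

\emph{The waves.}
In the coordinates $(z,\xi,\eta)$ we have
\[
 \nabla A_\sigma=(-\sigma K\nabla\tilde s,\ \sigma K,\ -\tilde s_t),\qquad
 \nabla B_\sigma=(0,\ -\tilde q',\ \sigma K),
\]
where a tilde means evaluation at the shifted time. Hence $A_\sigma$ and $B_\sigma$
are classical solutions of $U_t=H(\nabla U)$. Moreover
$H(\nabla A_\sigma-\nabla B_\tau)=-(\sigma K+\tilde q')(\tau K+\tilde s_t)$ has the
sign $-\sigma\tau$. By Lemma~\ref{lem:min}, $\Psi^-$ is a subsolution and $\Psi^+$ a
supersolution of that equation. The definitions give
\begin{equation}\label{eq:order}
 \Psi^-\le\Psi^+,\qquad \Psi^-\le B,\qquad A\le\Psi^+ .
\end{equation}
They also show that each of the inequalities $\Psi^-<A$ and $B<\Psi^+$ holds only on
the set $\Omega=\{A>B\}$, and that $\Psi^-=B$ and $\Psi^+=A$ on $\Omega$.

Put $\varphi=u(t,z)-q'(t)\xi-\lambda XY$. On $\Omega$ we have
$|X|+|Y|\le2r+O(1)(1+|X|+|Y|)/K$, and so $|X|+|Y|\le3r$. Therefore, on $\Omega$,
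\begin{equation}\label{eq:omega}
 A_\sigma=K(r+\sigma X)+O(1),\qquad B_\sigma=K(\sigma Y-\rho)+O(1),\qquad
 \varphi=O(1),
\end{equation}
and the derivatives of $\varphi$ are $O(1)$ as well.

\emph{The interior of the box.}
Let $\psi$ touch $\varphi$ at a point of the box $\{|X|<2r,\ |Y|<2\rho\}$. Then
$\psi+q'\xi+\lambda XY$ touches $u$, which does not depend on $\xi$ or $\eta$. Let
$p_0$ and $p$ be its derivatives in $t$ and $z$. Then $|p|\le\Lip u$ and
\[
 \psi_t=p_0-q''\xi+\lambda Ys_t+\lambda Xq',\qquad
 \nabla\psi=(p+\lambda Y\nabla s,\ -q'-\lambda Y,\ -\lambda X).
\]
Using $H_0(\nabla s)=0$, we get
\begin{align*}
 \psi_t-H(\nabla\psi)-V
 ={}&\bigl[p_0-H_0(p)-V(t,z,s,q)-q''s\bigr]\\
 &-q''X+V(t,z,s,q)-V(t,z,\xi,\eta)
 +\lambda Y\bigl(s_t-\langle\nabla s,p\rangle-\lambda X\bigr).
\end{align*}
The bracket has the sign dictated by the equation for $u$. The second line has
absolute value at most
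$2r\sup|q''|+4r\Lambda+2\eps\Lambda^{-2k}(C+2\Lambda^k)$, which is at most $\eps$ for
large $k$. So, in the box, $\varphi-\eps t$ is a subsolution and $\varphi+\eps t$ a
supersolution of the equation for $U$.

\emph{The sides of the box.}
For $\psi$ as above, we have $|\nabla_z\psi|\le\Lip u+2\Lambda$ and
$K|\tilde q'-q'|=O(1)$. Hence
\begin{align*}
 H(\nabla A_\sigma-\nabla\psi)
 &=\sigma K\bigl(\lambda X-\tilde s_t+\langle\nabla\tilde s,\nabla_z\psi\rangle\bigr)+O(1),\\
 H(\nabla B_\sigma-\nabla\psi)&=\sigma K\lambda Y+O(1).
\end{align*}
We may assume $\lambda r/2=\Lambda^k/2\ge C+1$. For large $k'$ it follows that
\begin{equation}\label{eq:sides}
\begin{aligned}
 H(\nabla A_\sigma-\nabla\psi)&<0&&\text{if }\sigma X<-r/2,\\
 H(\nabla B_\sigma-\nabla\psi)&>0&&\text{if }\sigma Y>\rho/2.
\end{aligned}
\end{equation}

\emph{Gluing.}
Let $\varphi^\mp=\varphi\pm(\Lambda-\eps)t$ and
\[
 U^-=\max\bigl(\Psi^-,\min(\varphi^-,A)\bigr),\qquad
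 U^+=\min\bigl(\Psi^+,\max(\varphi^+,B)\bigr).
\]
Outside $\Omega$ these functions equal $\Psi^-$ and $\Psi^+$. So they are Lipschitz,
with constants polynomial in $\Lambda/\eps$.

We claim that $U^-$ is a subsolution of $U_t=H(\nabla U)+V+\Lambda$. Since
$V+\Lambda\ge0$, this is true of $\Psi^-$ and of each $A_\sigma$, and it is true of
$\varphi^-$ in the box. At a point where $U^-=\Psi^-$, a function touching $U^-$ from
above also touches $\Psi^-$, and we are done. Any other point lies in $\Omega$, and
$U^-=\min(\varphi^-,A)$ near it. It has $B<\varphi^-$, so $|Y|<2\rho$ by
\eqref{eq:omega}. By \eqref{eq:omega} we also have two implications.
\begin{itemize}
\item If $A\le\varphi^-$, then $A$ equals a single $A_\sigma$ near the point, because
$A_1+A_{-1}=2Kr+O(1)$.
\item If $A\ge\varphi^-$, then $|X|<2r$, so the point lies in the box.
\end{itemize}
These settle the cases $A<\varphi^-$ and $A>\varphi^-$. If $A=\varphi^-$, then both
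apply and $\sigma X=-r+O(1)/K$. The claim then follows from \eqref{eq:sides} and
Lemma~\ref{lem:min}.

In the same way, $U^+$ is a supersolution of $U_t=H(\nabla U)+V-\Lambda$. A point with
$U^+<\Psi^+$ lies in $\Omega$ and has $A>\varphi^+$, so $|X|<2r$. If $B\ge\varphi^+$,
then $B$ is locally a single $B_\sigma$, because $B_1+B_{-1}=-2K\rho+O(1)$. If
$B\le\varphi^+$, then $|Y|<2\rho$. In the case of equality,
$\sigma Y=\rho+O(1)/K$, and \eqref{eq:sides} applies.

By \eqref{eq:F} and \eqref{eq:order}, $F=U^-(0,\cdot)\le U^+(0,\cdot)$. So (V1) gives
$U^--\Lambda t\le U\le U^++\Lambda t$. Where $X=Y=0$, we have $A=Kr+O(1)$ and
$B=-K\rho+O(1)$, so $U^\pm=\varphi^\pm$ and $|U-\varphi|\le\eps t$. For $t=1$ this is
the assertion.
\end{proof}

The condition $H_0(\nabla s)=0$ is restrictive, but a second application of the lemma
removes it.

\begin{lemma}\label{lem:remove}
Let $u$ solve $u_t=u_x^2-u_y^2+V$, $u(0,\cdot)=f$, on $[0,1]\times\R^2$, where
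$\|f\|,\|V\|\le\Lambda$. For $0<\eps\le1$ there is $F\colon\R^6\to\R$, with $\|F\|$
polynomially bounded in $\Lambda/\eps$, such that
\[
 |S^1F(0)-u(1,0,0)|\le\eps .
\]
It is obtained by one fixed composition of $f$, $V$ and terms, with numerical
arguments that are computable from rational $\Lambda$ and $\eps$ in polynomial time.
\end{lemma}

\begin{proof}
Extend $V$ to all $t\in\R$ by projecting $t$ to $[0,1]$, and put
\[
 \hat V(t,x_1,x_2,y_1,y_2)=V(t,\ x_1+y_2,\ y_1+x_2).
\]
First apply Lemma~\ref{lem:box} with $z=(x_1,y_1)$, $x_2=\xi+\eta$, $y_2=\xi-\eta$,
$s=0$, $q=0$ and the potential $\hat V$. We get an initial value on $\R^4$ for which
the solution of $\hat u_t=|\nabla_x\hat u|^2-|\nabla_y\hat u|^2+\hat V$ has
$|\hat u(1,0)-u(1,0,0)|\le\eps/2$. By (V2), we can truncate the values of this initial
function at a polynomially large level without changing $\hat u(1,0)$.

Next, $\hat V_{x_1}=\hat V_{y_2}$ and $\hat V_{x_2}=\hat V_{y_1}$. So
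$H_0(\nabla\hat V)=0$ for $H_0=|p_x|^2-|p_y|^2$ on $\R^4$, and this remains true when
$V$ is mollified. Apply Lemma~\ref{lem:box} again, with this $H_0$, zero potential,
$s=\hat V$, and a spline $q$ that equals $(1-t)^2/2$ on $[0,1]$. Then $q''s=\hat V$.
We get an initial value on $\R^6$ whose solution at time $1$ is within $\eps/2$ of
$\hat u(1,0)$ at the point $(z,\xi,\eta)=(0,V(1,0,0),0)$. Translate this point to the
origin and truncate as before.
\end{proof}

Lemmas~\ref{lem:alt} and \ref{lem:remove} give a feasible family on $\R^6$, from now
on called $(f_w)_w$, with
\begin{equation}\label{eq:family}
 |S^1f_w(0)-L(w)|\le1/10 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

Write $n=|w|$. By (V2), we can cut $f_w$ off outside a cube of moderate size without
changing $S^1f_w(0)$. Take a polynomial-time computable $\chi\ge0$ of class
$\Cl^\infty$, supported in $[-1,1]$, whose integer translates sum to $1$. Such a
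function is obtained from \cite[Lemma~3.6]{Ko91}. For a small parameter $\delta$,
replace $f_w$ by
\[
 \tilde f_w(z)=\sum_{j\in\Z^6}f_w(\delta j)\prod_i\chi(z_i/\delta-j_i).
\]
Then $|S^1\tilde f_w(0)-L(w)|\le1/5$. For some polynomial $p=p(n)$, the function
$\tilde f_w$ is supported in $[-2^p,2^p]^6$, and its derivatives of order $k$ are
bounded by $C_k2^{(k+1)p}$ with $C_k$ independent of $w$.

We position the pieces as in \cite{KORZ}. Let $\bar w<2^n$ be the number with binary
notation $w$. Let $z_w\in\R^6$ have $x_1=1-2^{-n}+(2\bar w+1)2^{-2n-2}$ and all other
coordinates zero. Put
\[
 \ell=2^{-p-2n-4},\qquad\kappa=\ell^{n+1},\qquad
 g_w(z)=\kappa\tilde f_w\bigl((z-z_w)/\ell\bigr).
\]
Let $Z_w$ be the set of $z$ for which the six quantities $x_i\pm y_i$ of $z-z_w$ have
absolute value at most $2^{-2n-3}$. These sets are pairwise disjoint and lie in
$[-3/2,3/2]^6$, and $g_w$ is supported in $Z_w$. The derivatives of $g_w$ of order $k$
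are bounded by $C_k\ell^{n-2k}$, which tends to $0$ as $n\to\infty$. So $\sum_wg_w$ is
of class $\Cl^\infty$. It is polynomial-time computable: at precision $2^{-N}$ only
lengths $n\le N+O(1)$ matter, and at a given point at most one string of each length
contributes.

By comparison with the stationary solutions of Lemma~\ref{lem:sym}(c), $S^\tau g_w$ is
supported in $Z_w$ for all $\tau$. So $v(\tau,\cdot)=\sum_wS^\tau g_w$ is a solution by
(V3). By Lemma~\ref{lem:sym}(a), $v(\ell^2/\kappa,z_w)=\kappa S^1\tilde f_w(0)$.

It remains to compress the unbounded times $\ell^2/\kappa$ into $[0,1)$. Let $\psi$ be
a $2\pi$-periodic, polynomial-time computable $\Cl^\infty$ function with
$\psi(x)\le x^2/4$ on $\R$ and equality on $[-2,2]$. Let $h_0$ be the solution with
initial value $g_0=\sum_i(\psi(x_i)-\psi(y_i))$. By (V3) and (V4),
\[
 h_0(t,x,y)=\frac{|x|^2-|y|^2}{4(1-t)}\qquad
 \text{if }t<1\text{ and all }|x_i|,|y_i|\le2(1-t).
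\]
By Lemma~\ref{lem:sym}(b) with $a_i=1-t$ and by locality, the function
\[
 h(t,z)=h_0(t,z)+v\Bigl(\frac t{1-t},\frac z{1-t}\Bigr),\qquad z\in[-\pi,\pi]^6,
\]
extended periodically, is a solution for $t<1$. It is Lipschitz for $t\le t_1$
whenever $t_1<1$. So it is the solution of \eqref{eq:main} for the periodic extension
$g$ of $g_0+\sum_wg_w$. Take $t/(1-t)=\ell^2/\kappa$ and $z=(1-t)z_w$. At this rational
point $h_0$ is known, and $(h-h_0)/\kappa$ is within $1/5$ of $L(w)$. Thus $L$ reduces
to $h$.\qed

\subsection{Replacing the algorithm by a polynomial}\label{sec:terms}

The family $(f_w)_w$ is given by an algorithm. We will describe it by an arithmetic
formula with a fixed number of quantifiers, and evaluate each quantifier by (V4). As in
Richardson's undecidability results \cite{Ric}, a trigonometric penalty confines real
variables to the integers. A term cannot oscillate exponentially often, so we first
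generate the cosine from the equation.

\begin{lemma}\label{lem:cos}
For any positive parameters $N$ and $\eps$, there is an explicit family $C(\omega,b)$,
with $\omega\in\R$ and $b\in\R^6$, and there are positive parameters $\tau$ and $R$,
such that $C(\omega,b)=C(\omega,\pi_Rb)$ and
\[
 |S^\tau C(\omega,\cdot)(0)-\cos\omega|\le\eps\qquad\text{for }|\omega|\le N .
\]
\end{lemma}

\begin{proof}
Fix compactly supported $\Cl^2$ splines $\beta$ and $\chi$ with $\beta(x)=x$ on
$[-2,2]$, $\chi(1)=1$, and $\chi=0$ on $[4,\infty)$. Put
\[
 W=\tfrac\omega2\beta(x)\beta(y),\qquad V=W_y^2-W_x^2,\qquad
 v=\chi(x^2+y^2)\,(x\cos\omega t+y\sin\omega t).
\]
Then $v_t=\omega(yv_x-xv_y)=2W_xv_x-2W_yv_y$, and $|\nabla v|$ is bounded by an
absolute constant. So $W+\delta v$ satisfies $u_t=u_x^2-u_y^2+V$ up to an error
$O(\delta^2)$. By (V1), the solution with the same initial value equals
$\delta\cos\omega+O(\delta^2)$ at $(t,x,y)=(1,1,0)$.

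This initial value and $V$ are terms in $\omega,\delta,x,y$, and their norms are
moderate for $|\omega|\le N$. Translate $(1,0)$ to the origin and apply
Lemma~\ref{lem:remove} with error $\delta^2$ and a common $\Lambda$ for all these
$\omega$. We get an explicit $F(\omega,b)$ with
$S^1F(\omega,\cdot)(0)=\delta\cos\omega+O(\delta^2)$. By Lemma~\ref{lem:sym}(a) and
(V2), we can take $C=F(\omega,\pi_Rb)/\delta$ and $\tau=\delta$, with $\delta$ small and
then $R$ large.
\end{proof}

Suppose that the coordinates of $\R^d$ carry signs $\sigma_i=\pm1$ and are partitioned
into blocks $I_1,\dots,I_k$. Let $S_j^\tau$ denote evolution for time $\tau$ under
$u_t=\sum_{i\in I_j}\sigma_iu_{z_i}^2$.

\begin{lemma}\label{lem:stages}
There are a fixed dimension, fixed signs and blocks, an explicit family $(F_w)_w$, and
positive parameters $R_0,\tau_1,\dots,\tau_k$, such that $F_w=F_w\circ\pi_{R_0}$ and
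\begin{equation}\label{eq:stages}
 \mu_w:=S_k^{\tau_k}\cdots S_1^{\tau_1}F_w(0)
 \quad\text{satisfies}\quad|\mu_w-L(w)|\le1/5 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda>\|f_w\|$ be an integer parameter and let $R=2\Lambda$. By (V2),
\eqref{eq:family} also holds for $f_w\circ\pi_R$. For a large integer parameter
$\Gamma$, write $z(j)=(j_i/\Gamma-R)_{i=1}^6$. Let $\mathcal A_w$ consist of the tuples
$(j_0,\dots,j_6)\in\N^7$ with $z(j)\in[-R,R]^6$ and
$j_0=\lfloor\Gamma(f_w(z(j))+R)\rfloor$. Put
\[
 T_0(z,j)=j_0/\Gamma-R-\Lambda\,|\pi_Rz-z(j)|_1 ,
\]
where $|\cdot|_1$ is the $\ell_1$-norm. Since $f_w$ is $\Lambda$-Lipschitz,
$\max_{j\in\mathcal A_w}T_0(z,j)=f_w(\pi_Rz)+O(\Lambda/\Gamma)$. Choose $\Gamma$ so
that this error is at most $1/20$.

Every relation on $\N$ that is decidable in linear time, in binary notation, is
definable by a formula in $+,\times,\le$ with bounded quantifiers. This is due to
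Bennett and Wrathall \cite{Ben,Wra}; see \cite[Chapter~III]{CN}. We apply it to the
relation ``the algorithm for $j\in\mathcal A_w$ accepts within $\log_2N'$ steps'', in
the arguments $j$, $N'$ and a numerical code of $w$. Substitute a large parameter for
$N'$ and pass to prenex form. We obtain a fixed sequence of quantifiers $Q_i$ and a
fixed quantifier-free formula $\Phi$ with parameters such that, for a large integer
parameter $N$,
\[
 (j_0,\dots,j_6)\in\mathcal A_w\iff
 Q_7\,j_7\le N\ \cdots\ Q_l\,j_l\le N\quad\Phi(j_0,\dots,j_l).
\]
We may assume $\mathcal A_w\subseteq[0,N]^7$. At integer points, the truth value of
$\Phi$ is given by a term $\theta(j)$: use $\min(1,\max(0,p))$ for an atom $p\ge1$, and
use $\min$ and $1-(\cdot)$ for conjunction and negation.

Let $T=T_0-M_0(1-\theta)$, where $M_0$ exceeds the oscillation of $T_0$ for
$j\in[0,N]^7$. Let $\sigma_i=-1$ if $j_i$ is universally quantified and $\sigma_i=1$
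otherwise. Optimize $T$ over $j_l,\dots,j_0\in\{0,\dots,N\}$ in this order, taking the
maximum if $\sigma_i=1$ and the minimum if $\sigma_i=-1$. The result is
$\max_{j\in\mathcal A_w}T_0(z,j)$.

On $[0,N]^{l+1}$ the function $T(z,\cdot)$ has a moderate Lipschitz constant
$\Lambda'$, and so do the partial results of this optimization. Add
$\sum_iM\sigma_i(\cos2\pi j_i-1)$ to $T$, and let the $j_i$ range over the real interval
$[0,N]$. Since $1-\cos2\pi x\ge8\dist(x,\Z)^2$, each optimization changes by at most
$\Lambda'^2/(32M)$. Choose $M$ large.

We have $\sigma_i\cos2\pi j_i=\cos\bigl(\pi(2j_i+(1-\sigma_i)/2)\bigr)$. Let $\omega_i$
be the argument of the last cosine, with $\pi$ replaced by a close rational
approximation. With new variables $b_0,\dots,b_l\in\R^6$ and $C$ from
Lemma~\ref{lem:cos}, define
\[
 F_w(z,j,b)=T(z,j)+\sum_{i=0}^lM\bigl(C(\omega_i,b_i)-\sigma_i\bigr),
\]
where each $j_i$ is first projected to $[0,N]$. This family is explicit, and
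$F_w=F_w\circ\pi_{R_0}$ for large $R_0$.

The blocks are $b_0,\dots,b_l,j_l,\dots,j_0,z$, in this order. After its stage a block
acts as a parameter, so we may set it to zero. The stage of $b_i$ has duration $\tau/M$.
By Lemmas~\ref{lem:sym}(a) and \ref{lem:cos}, it replaces $MC(\omega_i,b_i)$ by
$M\sigma_i\cos2\pi j_i$, with an error as small as we like. By (V4), the stage of $j_i$
with a large duration $\tau'$ optimizes over $[0,N]$ with error at most
$N^2/(4\tau')$. So the last stage can be made to start within $1/10$ of
$f_w\circ\pi_R$. We give it duration $1$, and \eqref{eq:stages} follows from
\eqref{eq:family}.
\end{proof}

Next we remove the absolute values, using more variables.

\begin{lemma}\label{lem:poly}
Let $(F_w)_w$ be as in Lemma~\ref{lem:stages}, and fix $\eps>0$. There are polynomials
$P_0(z,e)$ of fixed degree in a fixed number of variables, with parameters as
coefficients, such that $P_0(z,e)\le F_w(z)+\eps$ everywhere. Moreover, if $R$ exceeds a
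moderate bound, then for each $z$ with coordinates in $[-R,R]$ there is $e$ with
coordinates in $[-R,R]$ such that $P_0(z,e)=F_w(z)$.
\end{lemma}

\begin{proof}
Write $F_w$ as a term in the quantities $\pi_{R_0}z_i=(|z_i+R_0|-|z_i-R_0|)/2$. Working
from the inside out, replace each subterm $|p|$ by the square $e_\iota^2$ of a new
variable, and record the residual $e_\iota^4-p^2$. This produces a polynomial
$\tilde F(z,e)$. Let $B\ge\sup|F_w|$ be a parameter. Introduce two more variables, with
residuals $e_0-\tilde F$ and $e_0^2+e_0'^2-B^2$. Let $E$ be the sum of the squares of all
residuals.

We claim that $|e_0-F_w(z)|\le CE^{1/4}$ everywhere, with $C$ moderate. Each replacement
commits the error $\bigl|e_\iota^2-|p|\bigr|\le|e_\iota^4-p^2|^{1/2}\le E^{1/4}$. So each
$\pi_{R_0}z_i$ is computed within $E^{1/4}$, however large $z_i$ is. If $E\le1$, all
later subterms have moderate size, and the errors grow by a moderate factor. If $E\ge1$,
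the claim follows from $|e_0|\le B+E^{1/4}$.

Put $P_0=e_0-C^4\eps^{-3}E$. Then $P_0-F_w\le CE^{1/4}-C^4\eps^{-3}E\le\eps$. For each
$z$ we can choose $e$ with $E=0$, and then $P_0=F_w$. Each coordinate of this $e$ is
moderate or has absolute value at most $(|z_i|+R_0)^{1/2}$ for some $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trig}}\label{sec:trig}

Let $\eps=1/100$. Make the variables $e$ of Lemma~\ref{lem:poly} a new block $I_0$ with
sign $+1$. Write $\zeta\in\R^d$ for all variables together, and regard $F=F_w$ as a
function of $\zeta$. The coordinates with sign $+1$ belong to Max and the others to Min.
Let $B\ge\sup|F|+\eps$ be a parameter.

\paragraph{The polynomial.}
Fix an even $D>\deg P_0$. Put $\delta=\eps/(dR_0^D)$ and
\[
 P=P_0+\delta\sum_{\sigma_i=-1}\zeta_i^D=\sum_{|\nu|\le D}P_\nu\zeta^\nu,\qquad
 F^-=P_0\circ\pi_R ,
\]
where $R\ge R_0$ is a large parameter. Then
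\begin{equation}\label{eq:sandwich}
\begin{aligned}
 P&\ge F^-&&\text{if Max's coordinates lie in }[-R,R],\\
 P&\le F+2\eps&&\text{if Min's coordinates lie in }[-R_0,R_0].
\end{aligned}
\end{equation}
The second line follows from Lemma~\ref{lem:poly}. The first is clear on $[-R,R]^d$.
Outside this cube, the coordinate of largest absolute value is one of Min's. So the term
of degree $D$ dominates, and $P\ge B\ge F^-$.

Let $\tau_0=dR^2/\eps$. By (V4) and Lemma~\ref{lem:poly}, $S_0^{\tau_0}F^-\ge F-\eps$ on
the slice $e=0$. Also $S_0^{\tau_0}F=F$.

\paragraph{Merging the stages.}
Let $\Theta>1$ and $\ell>0$ be parameters, and put $\kappa=\ell^{D+1}$. For
$j=0,\dots,k$ and $i\in I_j$ define
\[
 \alpha_i=\ell\Theta^j,\qquad \beta_i=\frac{\kappa}{\tau_j\alpha_i},\qquad
 a_i(t)=\alpha_i(1-t)+\beta_it,\qquad c_i(t)=\frac{\sigma_i\kappa}{a_i(t)^2}.
\]
With $\gamma_j=\alpha_i/\beta_i$ we have
\[
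 \int_0^t|c_i|=\tau_j\,\frac{t}{t+\gamma_j(1-t)},\qquad
 \frac{\gamma_{j+1}}{\gamma_j}=\Theta^2\,\frac{\tau_{j+1}}{\tau_j}.
\]
For $0\le j<k$, define $t_j$ by $t_j/(1-t_j)=\sqrt{\gamma_j\gamma_{j+1}}$, and let
$t_{-1}=0$ and $t_k=1$. For large $\Theta$ these times increase. For $i\in I_j$, the
integral of $|c_i|$ over $[0,1]$ is $\tau_j$. The part outside $[t_{j-1},t_j]$ is at most
$C/\Theta$, where $C$ is moderate and independent of $\Theta$ and $\ell$. Thus the
equation $u_t=\sum_ic_i(t)u_{\zeta_i}^2$ runs the stages almost exactly one after
another.

Let $u^-$ and $u^+$ be its solutions with initial values $F^-$ and $F$. Both initial
values have moderate norms. By (V1) and \eqref{eq:stages}, we can fix $\Theta$ so large
that, for every $\ell$,
\begin{equation}\label{eq:upm}
 u^-(1,0)\ge\mu_w-2\eps,\qquad u^+(1,0)\le\mu_w+\eps .
\end{equation}
The parameter $\ell$ is chosen last. Below, $O(\ell)$ means at most $\ell$ times a
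moderate quantity independent of $\ell$.

\paragraph{The trigonometric polynomial.}
The Maclaurin series of $\frac14\arcsin^2s$ has positive rational coefficients in all
positive even degrees and no other terms, and it converges on $[-1,1]$. Let $\psi(z)$ be
its partial sum up to degree $D$, evaluated at $s=\sin z$. Then
$\Delta(z)=z^2/4-\psi(z)$ is nonnegative on $\R$ and is $O(z^{D+2})$ near $0$. It is at
least some constant $\Delta_0>0$ for $|z|\ge1$. Define
\begin{equation}\label{eq:G}
 G(z,\theta)=\sum_{i=1}^d2\sigma_i\sin\theta_i\;\psi(z_i)
 +\sum_{|\nu|\le D}2\sin\theta_\nu\;(\sin z)^\nu .
\end{equation}
This function does not depend on $w$. Count $z_i$ among the $x$- or the $y$-variables
according to its sign. Replace each component of $\theta$ by the sum of a new
$x$-variable and a new $y$-variable. Add unused variables until both groups have the same
size $m$. The result is the trigonometric polynomial $g$ of the theorem. By
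Lemma~\ref{lem:sym}(c), for fixed $\theta$ the solution $h$ of \eqref{eq:main} solves
$h_t=\sum_i\sigma_ih_{z_i}^2$ with initial value $G(\cdot,\theta)$.

Given $w$, choose $\theta_w$ with components in $[-1,1]$ such that
\[
 2\sin\theta_i=\lambda_i:=1-\beta_i/\alpha_i,\qquad
 2\sin\theta_\nu=\kappa P_\nu/\alpha^\nu .
\]
This is possible for small $\ell$, because $\beta_i/\alpha_i$ and
$\kappa P_\nu/\alpha^\nu$ are $O(\ell)$. In particular $1/2\le\lambda_i\le1$. A name of
$\theta_w$ is computable in polynomial time. Let $h_w$ be the value of $h$ at $t=1$,
$z=0$, $\theta=\theta_w$. We show that $h_w/\kappa$ is close to $\mu_w$.

\paragraph{Comparing the games.}
In the game (V5) for $h_w$, substitute $z_i(t)=a_i(t)\zeta_i(t)$. This maps strategies to
strategies and preserves uniform bounds on speed, with new constants, in both directions.
Since $a_i''=0$ and $\zeta(1)=0$,
\[
 \int_0^1z_i'^2=\int_0^1a_i^2\zeta_i'^2+\bigl[a_ia_i'\zeta_i^2\bigr]_0^1
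 =\int_0^1a_i^2\zeta_i'^2+\lambda_iz_i(0)^2 .
\]
So the payoff is $\kappa$ times the payoff \eqref{eq:payoff} of the path $\zeta$, with
coefficients $c_i$ and final function
\[
 f(\zeta)=P(\tilde\zeta)-\frac1\kappa\sum_i\sigma_i\lambda_i\Delta(\alpha_i\zeta_i),
 \qquad\text{where }\tilde\zeta=\frac{\sin(\alpha\zeta)}{\alpha}.
\]
We claim that, for small $\ell$,
\begin{equation}\label{eq:final}
\begin{aligned}
 f&\ge F^--2\eps&&\text{if Max's coordinates lie in }[-R,R],\\
 f&\le F+4\eps&&\text{if Min's coordinates lie in }[-R_0,R_0].
\end{aligned}
\end{equation}
In either case, the $\Delta$-terms of the confined player contribute
$O(\ell)$, because $\kappa=\ell^{D+1}$ and $\Delta$ vanishes to order $D+2$. This is at
most $\eps$. The $\Delta$-terms of the opponent have the sign that helps the inequality.

Suppose first that $|\alpha_i\zeta_i|>1$ for some $i$. This coordinate belongs to the
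opponent, and its term has size at least $\Delta_0/(2\kappa)$. On the other hand,
$\kappa|P(\tilde\zeta)|=O(\ell)$. So $f\ge B$ in the first case and $f\le-B$ in the
second, which suffices.

Otherwise all $|\alpha_i\zeta_i|\le1$. The sine is increasing on $[-1,1]$, so
$|\pi_R\tilde\zeta_i-\pi_R\zeta_i|\le\alpha_i^2R^3=O(\ell)$. The functions $F^-$ and $F$
factor through $\pi_R$, so their values at $\zeta$ and $\tilde\zeta$ differ by at most
$\eps$. Since $|\tilde\zeta_i|\le|\zeta_i|$, we can apply \eqref{eq:sandwich} at
$\tilde\zeta$. This proves \eqref{eq:final}.

Let $\mu<u^-(1,0)$. By (V5), Max secures $\mu$ in the game with coefficients $c_i$ and
final function $F^-$. Apply $\pi_R$ to his paths. This does not increase his running cost
and does not change the value of $F^-$. So he secures $\mu$ while staying in $[-R,R]$. By
\eqref{eq:final}, the same strategies secure $\mu-2\eps$ for the final function $f$.
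Hence Max secures $\kappa(\mu-2\eps)$ in the game for $h_w$. The dual argument applies to
Min, with $F$ and $\pi_{R_0}$. By (V5) and \eqref{eq:upm},
\[
 \mu_w-4\eps\le h_w/\kappa\le\mu_w+5\eps .
\]
Therefore $|h_w/\kappa-L(w)|\le1/4$. Since $1/\kappa$ is moderate, polynomially many
digits of $h_w$ determine $L(w)$. Thus $L$ reduces to $h(1,\cdot)$.\qed

\section{Other Versions of the Problem}\label{sec:other}

\subsection{Convex Hamiltonians and short times}

The following consequence of standard methods shows that Theorem~\ref{thm:trig} depends
on the two signs in \eqref{eq:main}, and on letting enough time pass.

\begin{proposition}
Let $g$ be a trigonometric polynomial with rational coefficients.
\begin{enumerate}
\item[(a)] The solution of $h_t=|\nabla h|^2$, $h(0,\cdot)=g$, is polynomial-time
computable for $t\in[0,1]$.
\item[(b)] For some rational $t_0>0$, the solution of \eqref{eq:main} is polynomial-time
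computable for $t\in[0,t_0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (V4), $h(t,z)$ is the maximum of $g(z+2tp)-t|p|^2$ over a fixed ball containing
$|p|\le\Lip g$. Replace $g$ by a Taylor polynomial of degree $O(n)$ and find the maximum
by bisection. Each step is an existential sentence over the reals in a fixed number of
variables. Such a sentence is decidable in time polynomial in its degree and bit size
\cite{Ren}.

(b) Let $H=|p_x|^2-|p_y|^2$. For small $t$, the method of characteristics gives the
classical solution $h(t,z)=g(z')-tH(\nabla g(z'))$, where $z'=z+t\nabla H(\nabla g(z'))$.
The right-hand side of the last equation is a contraction in $z'$ with constant $1/2$, so
$O(n)$ iterations suffice.
\end{proof}

Together with Corollary~\ref{cor}, part (a) separates optimal control from two-player
games unconditionally, for one and the same final payoff. It also shows that no
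polynomial-time method can do for \eqref{eq:main} what formulas of Hopf--Lax type do
under convexity assumptions (see \cite{DO} for their numerical use), even in a fixed
dimension.

\subsection{The dimension}

The dimension in Theorem~\ref{thm:trig} depends on the arithmetic formula in
Lemma~\ref{lem:stages}, and we have not estimated it. Nor have we estimated the exponent
$\delta$ in Corollary~\ref{cor}. In Theorem~\ref{thm:smooth}, one pair of variables
carries the computation and two pairs generate the potential. Whether $m=1$ already
allows an $\EXP$-hard solution of \eqref{eq:main} is left open.

\end{document}
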